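\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Riemann-Roch via a single transgression]
{Riemann-Roch for deformation quantizations via a single transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the Riemann-Roch theorem of P.~Bressler,
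R.~Nest and B.~Tsygan (\cite{BNT}, Theorem 6.1.1; see Theorem
\ref{thm:main} below). For a symplectic deformation quantization of a
complex manifold $M$, the theorem identifies the trace density on periodic
cyclic chains with the symbol map multiplied by $\widehat A(TM)e^\theta$.
It is an equality in the derived category of sheaves, and it is the result
from which \cite{BNT} deduces the conjecture of P.~Schapira and
J.-P.~Schneiders \cite{SS}.

We adjoin to the Weyl bundle one odd and one even copy of its generators.
A formal Gaussian integral gives a trace, so that a connection on the
enlarged bundle has a Chern character, given by the formula of Jaffe,
Lesniewski and Osterwalder. We write down one connection over
$M\times[0,1]$. At one end its character is $\widehat A(TM)$ times the
symbol map. At the other end it is $e^{-\theta}$ times the trace density.
Integration over $[0,1]$ is the required chain homotopy.

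The theorem descends from the algebraic index theorem of \cite{F} and
\cite{NT1}. The main earlier approaches are the following.
\begin{itemize}
\item The proof outlined in \cite{BNT} and completed in \cite{BNT2} uses
Gel'fand-Fuchs cohomology, operations on cyclic complexes, and a Chern-Weil
map with homotopy constant coefficients.
\item B.~Feigin, G.~Felder and B.~Shoikhet \cite{FFS} construct a Hochschild
cocycle by configuration space integrals and compute its class in Lie
algebra cohomology. Cyclic versions are in \cite{PPT} and \cite{W}.
\item The papers \cite{GLL} and \cite{GLX} quantize a one-dimensional field
theory, control the dependence on $\hbar$ (in \cite{GLX} by a Gauss-Manin
connection), and sum the one-loop Feynman diagrams. This is the most direct
earlier proof that we know. See \cite{L} and \cite{Z} for recent accounts.
\end{itemize}
The proof below needs no Lie algebra cohomology, no operations on chains
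other than $b$ and $B$, no rigidity theorem for periodic cyclic homology,
and no diagrams. It imports two standard facts, both of which are already
needed to state the theorem. They are the existence of Fedosov connections,
which defines $\theta$, and the Hochschild homology of the Weyl deformation,
which defines the trace density.

Several ingredients are borrowed. The character formula is that of
\cite{JLO}, in the version with curvature of \cite{Q} and \cite{Go}, and
we verify it as in \cite{GS}. The use of an odd copy of a bundle and of the
Berezin integral is modelled on \cite{MQ}. Our trace was found by rewriting
the cocycle of \cite{FFS}. Auxiliary variables and a Gaussian kernel occur
in the derivation of that cocycle by A.~Sharapov and E.~Skvortsov
\cite{ShS}. Proposition \ref{prop:mehler} is a form of Mehler's formula
(cf.~\cite{BGV}). The rescaling \eqref{eq:rho} is analogous to Getzler's, and
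its infinitesimal version is used in \cite{GLL} and \cite{GLX}. Closest in
spirit is the work of D.~Perrot \cite{P}, who obtains the Todd class from an
algebraic JLO formula for pseudodifferential symbols; see also \cite{GvE}
for the Heisenberg calculus. What appears to be new is the description of
the trace density as the character of a connection, and the resulting
homotopy.

The note is organized as follows.

Section \ref{section:quant} fixes notation for deformation quantizations and
Fedosov connections. Section \ref{section:RR} defines the trace density and
states the theorem.

The proof occupies the last two sections. In Section \ref{section:formal} we
construct the trace and obtain the $\widehat A$-class from it. In Section
\ref{section:proof} we introduce the connection and evaluate its character
at the two ends of the interval.

\section{Deformation quantization}\label{section:quant}

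\subsection{Review of the Weyl deformation}
Let $J$ be the block diagonal matrix of size $2d$ with blocks
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$J^\top=-J=J^{-1}$. The Moyal product of functions of
$y=(y_1,\dots,y_{2d})$ is
\[
f\star g=m\,e^{\Pi/2}(f\otimes g),\qquad
\Pi=\hbar\sum_{i,k}J_{ik}\,\partial_{y_i}\otimes\partial_{y_k},
\]
where $m$ is the commutative product. Thus $[y_i,y_k]=\hbar J_{ik}$. Our
$\hbar$ is the $\sqrt{-1}\hbar$ of \cite{BNT}. We put $K=\bbC((\hbar))$.

Let $M$ be a complex manifold of dimension $2d$ and let $\bbA$ be a
symplectic deformation quantization of $M$. This is a sheaf of
$\bbC[[\hbar]]$-algebras with a symbol map
$\sigma:\bbA\to\bbA/\hbar\bbA=\cO_M$. In suitable Darboux charts
$x=(x_1,\dots,x_{2d})$ it is $\cO[[\hbar]]$ with the Moyal product in $x$.
The transition maps are series of differential operators (this is assumed
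in \cite{BNT2}, and is automatic by \cite{KS}, \S2.2).

\subsection{Review of Fedosov connections}
Let $\cA^\bullet_M$ be the sheaf of smooth complex forms. Let $\bbW$ be the
bundle of algebras with fibre $(\bbC[[y,\hbar]],\star)$, where the column $y$
consists of the linear coordinates on the holomorphic tangent bundle $TM$ in
a symplectic frame.

A smooth connection $\nabla$ on $TM$ which preserves the symplectic form acts
on $\cA^\bullet_M(\bbW)$ as a derivation. In a frame, $\nabla y=\Gamma y$ and
$\nabla^2y=Ry$. The matrices $J\Gamma$ and $JR$ are symmetric, so
$\tr\Gamma=\tr R=0$. We have
\begin{equation}\label{eq:Rhat}
[\hat R,y]=Ry,\qquad\text{where}\quad \hat R=\frac1{2\hbar}\,y^\top JRy .
\end{equation}
The class $\widehat A(TM)$ is represented by
\[
\widehat A(R)=\det{}^{1/2}\frac{R/2}{\sinh(R/2)} .
\]
As usual in cyclic homology, factors of $2\pi\sqrt{-1}$ are omitted.

We use Fedosov's description of $\bbA$ in the following form (\cite{F};
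\cite{NT2} for complex manifolds). There exist a connection $\nabla$ as
above, a global form $\gamma\in\hbar^{-1}\cA^1_M(\bbW)$, and a homomorphism
of $\bbC[[\hbar]]$-algebras $j:\bbA\to\cA^0_M(\bbW)$ whose coefficients are
differential operators, such that
\begin{equation}\label{eq:fedosov}
\nabla j(a)+[\gamma,j(a)]=0,\qquad j(a)|_{y=\hbar=0}=\sigma(a),
\end{equation}
and such that
\begin{equation}\label{eq:theta}
\theta=\hat R+\nabla\gamma+\gamma\star\gamma
\end{equation}
is a closed $2$-form independent of $y$. We call $(\nabla,\gamma,j)$
\emph{Fedosov data}. The class of $\theta$ is, by definition, the
characteristic class of $\bbA$ (with the sign of \cite{NT2} and
\cite{BNT2}). On a Darboux chart one has the \emph{flat} data
\begin{equation}\label{eq:flat}
\nabla=\dd,\qquad \gamma=-\hbar^{-1}y^\top J\,\dd x,\qquad j(a)=a(x+y).
\end{equation}

\section{The Riemann-Roch theorem}\label{section:RR}

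\subsection{Review of cyclic complexes}
We write $C_\bullet$ for sheaves of normalized Hochschild chains, with the
operators
\begin{align*}
b(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n)
 +(-1)^n(a_na_0,a_1,\dots,a_{n-1}),\\
B(a_0,\dots,a_n)&=\sum_{i=0}^n(-1)^{ni}(1,a_i,\dots,a_n,a_0,\dots,a_{i-1}).
\end{align*}
The periodic cyclic complex is $CC^{per}_\bullet=(C_\bullet((u)),b+uB)$,
where $u$ has cohomological degree $2$.

Chains of $\bbA$ and of $\cO_M$ are taken over $\bbC$. Chains of
$\bbA_K=\bbA[\hbar^{-1}]$ are formed over $\bbC[[\hbar]]$, after which $\hbar$
is inverted. Let $\iota:C_\bullet(\bbA)\to C_\bullet(\bbA_K)$ be the natural
map. Tensor products are completed, as in \cite{BNT}. All maps from chains to
forms constructed below are polydifferential in each order in $\hbar$. Hence
they extend to the completions, and identities between them can be checked
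on decomposable tensors.

By a \emph{character} we mean a map
$\chi:C_\bullet\to\cA^\bullet_M((\hbar))$ which preserves parity, vanishes on
$C_n$ for large $n$, and satisfies
\[
\dd\chi=\chi(b+B).
\]
Let $\chi_{p,n}$ be its component from $C_n$ to $p$-forms. Then
$\sum u^{-(p+n)/2}\chi_{p,n}$ is a $u$-linear morphism of complexes
\[
CC^{per}_\bullet\longrightarrow(\cA^\bullet_M((\hbar))[u^{\pm1}],\dd).
\]
The target is a resolution of $K_M[u^{\pm1}]=\prod_pK_M[-2p]$. So a character
defines a morphism $CC^{per}_\bullet\to K_M[u^{\pm1}]$ in the derived
category. Multiplication by a closed even form corresponds to cup product
with its class. The basic example is the Hochschild-Kostant-Rosenberg
character
\[
\tilde\mu_{\cO}(f_0,\dots,f_n)=\frac1{n!}\,f_0\,\dd f_1\cdots\dd f_n .
\]

We also allow characters with values in forms on $M\times[0,1]$. The
restrictions of such a character to the two ends define the same morphism,
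since by Stokes' formula integration over $[0,1]$ is a homotopy between them.

\subsection{The trace density}
The homology sheaves of $(C_\bullet(\bbA_K),b)$ vanish in degrees other than
$2d$. In degree $2d$ the homology is the constant sheaf $K_M$, with a global
generator represented in every Darboux chart by
\[
\Phi=\hbar^{-d}\sum_{g\in S_{2d}}\operatorname{sgn}(g)\,
(1,x_{g(1)},\dots,x_{g(2d)}) .
\]
This is the Koszul complex computation of \cite{FT} and \cite{Bry}; see
\cite{BNT1} for the sheaf version.

Let $\overline C$ be the quotient of $C_\bullet(\bbA_K)$ by
$C_{>2d}+bC_{2d+1}$. It inherits $b$ and $B$ and has the same $b$-homology.
In it, $\Phi$ is a global section killed by both operators. Since
$\overline C$ is bounded, the second arrow in
\begin{equation}\label{eq:mu}
CC^{per}_\bullet(\bbA_K)\longrightarrow(\overline C[u^{\pm1}],b+uB)
\xleftarrow{\ u^d\Phi\ }K_M[u^{\pm1}]
\end{equation}
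is a quasi-isomorphism. The resulting morphism in the derived category is
the \emph{trace density} $\tilde\mu^\hbar_{\bbA}$.

Up to the shift by $u^d$, it comes from a $u$-linear morphism on the
negative cyclic complex which reduces modulo $u$ to $\Phi\mapsto1$. Such an
extension is unique, because $K_M$ has no cohomology in negative degrees.
Thus \eqref{eq:mu} is the trace density of \cite{BNT} and \cite{BNT1}.

\subsection{Riemann-Roch for periodic cyclic chains}

\begin{thm}[Bressler-Nest-Tsygan]\label{thm:main}
For every symplectic deformation quantization $\bbA$ of a complex manifold
$M$, the square
\[
\begin{CD}
CC^{per}_\bullet(\bbA) @>{\sigma}>> CC^{per}_\bullet(\cO_M)\\
@V{\iota}VV @VV{\tilde\mu_{\cO}\smile\widehat A(TM)\smile e^\theta}V\\
CC^{per}_\bullet(\bbA_K) @>{\tilde\mu^\hbar_{\bbA}}>> K_M[u^{\pm1}]
\end{CD}
\]
commutes in the derived category of sheaves on $M$.
\end{thm}

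\begin{remark}
Two of our conventions are forced by the statement. The upper left corner
must be formed over $\bbC$: over $\bbC[[\hbar]]$, the chain $\hbar\cdot1$
would be a cycle killed by $\sigma$ but not by the trace density. Also, the
expression for $\Phi$ in \cite{BNT}, \S5.2, differs from ours by a fourth
root of unity, because of the order of the coordinates and the factor
$\sqrt{-1}$. Ours is the normalization for which
$\tilde\mu^\hbar_{\bbA}(1)=1$ locally, as the theorem requires.
\end{remark}

The proof is given in Sections \ref{section:formal} and \ref{section:proof}.
Passing to cohomology with supports gives the form used in applications.

\begin{cor}
If $\Lambda\subset M$ is closed and
$\xi\in H^\bullet_\Lambda(M;CC^{per}_\bullet(\bbA))$, then
\[
\tilde\mu^\hbar_{\bbA}(\iota\xi)=
\tilde\mu_{\cO}(\sigma\xi)\smile\widehat A(TM)\smile e^\theta .
\]
\end{cor}

The formulas for perfect complexes in \cite{BNT}, \S\S6.2--6.3, are obtained
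by taking $\xi$ to be a Chern character. That deduction is unchanged and we
do not repeat it.

\section{The trace in the formal setting}\label{section:formal}

\subsection{Auxiliary variables}
Let $S$ be the algebra of smooth forms on a manifold. Besides $y$, take a
column $z$ of $2d$ even variables and a column $\psi$ of $2d$ odd variables.
Put
\[
\cE_0=S[\psi][[y,z,\hbar]][\hbar^{-1}]\ \subset\
\cE=S[\psi][[y,\hbar]][\hbar^{-1}][[z]].
\]
These are superalgebras under the Moyal product in $y$, with $S$, $z$ and
$\psi$ central. Brackets of their elements are supercommutators for $\star$.

For $v=z$ or $v=\psi$ put $\hat v=\hbar^{-1}y^\top Jv$. Then
\begin{equation}\label{eq:hat}
[\hat v,f]=\sum_iv_i\,\partial_{y_i}f,\qquad
\eta\overset{def}{=}\hat\psi\star\hat\psi
=-\hbar^{-1}\sum_{k=1}^d\psi_{2k-1}\psi_{2k}.
\end{equation}

For real $t$ let $\cE_t\subset\cE$ consist of the commutative products
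$fe^{-t\hat z}$ with $f\in\cE_0$. We call $f$ the \emph{prefactor}. On
$\cE_t\otimes\cE_{t'}$ the operator $\Pi$ acts on prefactors as
\begin{equation}\label{eq:Pi}
\Pi+t'\sum_iz_i\,\partial_{y_i}\otimes1-t\sum_iz_i\,1\otimes\partial_{y_i};
\end{equation}
the term in $tt'$ vanishes because $z^\top Jz=0$. Therefore
\begin{equation}\label{eq:product}
fe^{-t\hat z}\star ge^{-t'\hat z}
=\bigl(f(y+t'z/2)\star g(y-tz/2)\bigr)\,e^{-(t+t')\hat z}.
\end{equation}
In particular $\cE_t\star\cE_{t'}\subset\cE_{t+t'}$, and $e^{-t\hat z}$ is
also the $\star$-exponential of $-t\hat z$. From now on, exponentials of
elements of $\cE$ are $\star$-exponentials.

Let $\cI\subset\cE_0$ be the ideal generated by the $\psi_i$ and the forms of
positive degree. It is nilpotent. Suppose that $F=\hat z+F'$ with $F'\in\cI$
even. Then $e^{-tF}$ converges $z$-adically in $\cE$, and Duhamel's expansion
\[
e^{-tF}=\sum_k(-t)^k\int_{\Delta_k}
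e^{-tt_0\hat z}\star F'\star e^{-tt_1\hat z}\star\dots\star F'\star
e^{-tt_k\hat z}
\]
is a finite sum. Here $\Delta_k=\{t_i\ge0,\ \sum t_i=1\}$ has volume $1/k!$.
So $e^{-tF}\in\cE_t$.

By \eqref{eq:product}, the prefactor of a product of such exponentials and
elements of $\cE_0$ has a pole of bounded order in $\hbar$, and its
coefficients are polynomials in the time parameters. All differentiations
and integrations in these parameters below are therefore operations on
polynomials.

\subsection{The Gaussian trace}
Let $\beta$ be the Berezin integral which takes $\hbar^d$ times the
coefficient of $\psi_1\cdots\psi_{2d}$. By \eqref{eq:hat},
$\beta(e^{-\eta})=1$. Define an even $S((\hbar))$-linear map
$\tau:\cE_1\to S((\hbar))$ by
\[
\tau(fe^{-\hat z})=\beta\bigl((e^Lf)|_{y=z=0}\bigr),\qquad
L=\hbar\sum_{i,k}J_{ik}\,\partial_{y_i}\partial_{z_k}.
\]
This is the formal integral over $y$, $z$ and $\psi$. To see that it
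converges, give $y,z,\hbar$ the weights $1,1,2$. The weights occurring in $f$
are bounded below, each homogeneous component of $f$ is a polynomial in $y$
and $z$, and $L$ preserves weight.

\begin{lemma}\label{lemma:trace}
\begin{enumerate}
\item $\tau\circ\partial=0$ for $\partial=\partial_{y_i}$, $\partial_{z_i}$ or
$\partial_{\psi_i}$.
\item $\tau([f,g])=0$ for $f\in\cE_t$ and $g\in\cE_{1-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case of $\partial_{\psi_i}$ is clear. In the other cases
$\ell=\partial\hat z$ is linear in $(y,z)$, and $L\ell-\ell L=\partial$ as
operators. The prefactor of $\partial(fe^{-\hat z})$ is $\partial f-\ell f$,
and $e^L(\partial f-\ell f)=-\ell\,e^Lf$ vanishes at $y=z=0$.

(2) Formula \eqref{eq:product} and the map $\tau$ are homogeneous for the
weight, so we may assume that the prefactors are polynomials. By
\eqref{eq:Pi} the Moyal series for $f\star g$ is then finite. Since $J$ is
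antisymmetric, for $n\ge1$ we have
\[
m\,\Pi^n(f\otimes g)=\hbar\sum_{i,k}J_{ik}\,\partial_{y_i}\,
m\,\Pi^{n-1}(f\otimes\partial_{y_k}g).
\]
Hence $\tau(f\star g)=\tau(fg)$ by (1), and the product $fg$ is
supercommutative.
\end{proof}

\subsection{The $\widehat A$-class}

\begin{prop}\label{prop:mehler}
If $R$ is a matrix of $2$-forms and $JR$ is symmetric, then
\[
\tau\bigl(e^{-\hat R-\hat z-\eta}\bigr)=\widehat A(R).
\]
\end{prop}

\begin{proof}
Put $X=rR$ for a real parameter $r$, and let $F=\hat X+\hat z+\eta$ and
$G=e^{-F}$. Consider
\[
Z=\tau(G),\qquad P_{ik}=\tau(y_i\star y_k\star G),\qquad
Q_{ik}=\tau(z_iy_k\star G).
\]
For $\partial=\partial_r$ or $\partial_{z_k}$ we have
$\partial G=-\int_0^1e^{-tF}\star\partial F\star e^{-(1-t)F}\dd t$. By Lemma
\ref{lemma:trace}(2),
\begin{equation}\label{eq:variation}
\tau(w\,\partial G)=-\tau(w\,\partial F\star G)
\qquad\text{for $w=1$ or $w=z_i$.}
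\end{equation}
Since $\tau(\partial_{z_k}(z_iG))=0$, this gives
$\delta_{ik}Z=\hbar^{-1}(QJ)_{ik}$, that is, $Q=-\hbar ZJ$.

By \eqref{eq:Rhat} and \eqref{eq:hat}, $[F,y]=Xy+z$. Hence
\[
y\star G=G\star(e^Xy+\phi z),\qquad \phi=\frac{e^X-1}{X},
\]
where $\phi$ is an invertible matrix. Substitute this into
$P_{ki}=\tau(y_k\star y_i\star G)$ and use Lemma \ref{lemma:trace}(2). The
result is $P^\top=e^XP+\phi Q$. The commutation relations give
$P^\top=P-\hbar ZJ$. Eliminating $P^\top$ and $Q$ we find
\[
XP=\hbar Z(1-\phi^{-1})J .
\]
Now \eqref{eq:variation} yields
\[
r\,\partial_rZ=-\tau(\hat X\star G)=-\frac1{2\hbar}\tr(JXP)
=\frac Z2\,\tr\Bigl(1-\frac X{e^X-1}\Bigr).
\]
This equation determines the polynomial $Z(r)$ recursively from
$Z(0)=\beta(e^{-\eta})=1$. It is satisfied by
$\det^{1/2}\bigl(X/(1-e^{-X})\bigr)$, which equals $\widehat A(X)$ because
$\tr X=0$.
\end{proof}

\section{The transgression}\label{section:proof}

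Fix Fedosov data and pull them back to $M\times[0,1]$. Let $s$ be the
coordinate on the interval. We let $z$ and $\psi$ transform like $y$ under a
change of symplectic frame, and let $\nabla$ act on them as it does on $y$.
The objects $\star$, $\hat z$, $\hat\psi$, $L$ and $\beta$ are invariant under
the symplectic group. So the constructions of Section \ref{section:formal}
give sheaves $\cE_t\subset\cE$ on $M\times[0,1]$, and a trace $\tau$ with
values in forms.

\subsection{The connection}
Define
\begin{gather*}
\kappa=\sum_iz_i\,\partial_{\psi_i}-\sum_i(R\psi)_i\,\partial_{z_i},\qquad
\bbD=\nabla+\kappa+[\hat\psi+s\gamma,\ \cdot\ ],\\
F=\hat R+\hat z+\eta+s[\hat\psi,\gamma]
+\dd s\,\gamma+s\nabla\gamma+s^2\gamma\star\gamma .
\end{gather*}
Then $\bbD$ is an odd derivation of $(\cE,\star)$ which preserves each
$\cE_t$, and $F-\hat z\in\cI$.

\begin{lemma}\label{lemma:connection}
We have $\bbD^2=[F,\ \cdot\ ]$, $\bbD F=0$ and $\tau\bbD=\dd\tau$.
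\end{lemma}

\begin{proof}
Let $\delta=\nabla+\kappa$. The Bianchi identity for $R$ gives
$\nabla\kappa+\kappa\nabla=0$ and $\delta\hat R=0$. The derivation $\nabla^2$
sends $(y,z,\psi)$ to $(Ry,Rz,R\psi)$, and $\kappa^2$ sends it to
$(0,-Rz,-R\psi)$. So $\delta^2=[\hat R,\ \cdot\ ]$.

Put $\alpha=\hat\psi+s\gamma$. Since $\delta\hat\psi=\hat z$, we have
$F=\hat R+\delta\alpha+\alpha\star\alpha$. The first two identities follow by
expanding $\bbD=\delta+[\alpha,\ \cdot\ ]$.

For the third, $\tau$ kills $[\alpha,\ \cdot\ ]$ by Lemma
\ref{lemma:trace}(2). In a frame, $\tau$ commutes with $\dd$, and
\[
\delta-\dd=\sum_i\bigl((\Gamma y)_i\,\partial_{y_i}
+(\Gamma z-R\psi)_i\,\partial_{z_i}
+(\Gamma\psi+z)_i\,\partial_{\psi_i}\bigr).
\]
This vector field has zero divergence because $\tr\Gamma=0$. Hence
$\tau(\delta-\dd)=0$ by Lemma \ref{lemma:trace}(1).
\end{proof}

\subsection{The character}
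The substitution $(y,\hbar)\mapsto(sy,s^2\hbar)$ respects the Moyal product.
So
\begin{equation}\label{eq:rho}
\rho(a)=j(a)(sy,s^2\hbar)
\end{equation}
defines a unital homomorphism of $\bbC$-algebras from $\bbA$ to $\cE_0$. For
$X_i\in\cE_0$ put
\[
\langle X_0,\dots,X_n\rangle=\int_{\Delta_n}
\tau\bigl(X_0\star e^{-t_0F}\star\dots\star X_n\star e^{-t_nF}\bigr),
\]
and define
\[
\chi(a_0,\dots,a_n)=
\langle\rho(a_0),\bbD\rho(a_1),\dots,\bbD\rho(a_n)\rangle .
\]

\begin{lemma}\label{lemma:JLO}
The map $\chi$ is a character on $C_\bullet(\bbA)$ with values in forms on
$M\times[0,1]$.
\end{lemma}

\begin{proof}
We omit $\rho$ and $\star$ from the notation. Since $\bbD1=0$, the map $\chi$
is defined on normalized chains. Each $\bbD a_i$ is odd and lies in $\cI$, so
$\chi$ preserves parity and vanishes for large $n$. By Lemma
\ref{lemma:connection},
\begin{multline}\label{eq:dchi}
\dd\chi(a_0,\dots,a_n)=\langle\bbD a_0,\dots,\bbD a_n\rangle\\
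+\sum_{i=1}^n(-1)^{i-1}
\langle a_0,\bbD a_1,\dots,[F,a_i],\dots,\bbD a_n\rangle .
\end{multline}

By Lemma \ref{lemma:trace}(2) the bracket $\langle\dots\rangle$ is graded
cyclic. The signs of the cyclic permutations cancel those in $B$, so
\[
\chi B(a_0,\dots,a_n)=\sum_{i=0}^n
\langle\bbD a_0,\dots,\bbD a_i,1,\bbD a_{i+1},\dots,\bbD a_n\rangle .
\]
Inserting $1$ after the $i$-th entry multiplies the integrand over $\Delta_n$
by $t_i$. As $\sum t_i=1$, the sum is the first term of \eqref{eq:dchi}.

Next, $\int_0^Te^{-tF}[F,a]e^{-(T-t)F}\dd t=ae^{-TF}-e^{-TF}a$. Hence
\[
\langle\dots,X,[F,a_i],Y,\dots\rangle
=\langle\dots,Xa_i,Y,\dots\rangle-\langle\dots,X,a_iY,\dots\rangle,
\]
where for $i=n$ the role of $Y$ is played by $a_0$. Substitute this into the
sum in \eqref{eq:dchi}. The two extreme terms are
$\langle a_0a_1,\bbD a_2,\dots\rangle$ and
$(-1)^n\langle a_na_0,\bbD a_1,\dots\rangle$. By the Leibniz rule the others
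combine in pairs to
$(-1)^i\langle a_0,\dots,\bbD(a_ia_{i+1}),\dots\rangle$ for $1\le i<n$. The
total is $\chi b(a_0,\dots,a_n)$.
\end{proof}

\subsection{The two ends}
At $s=0$ we have $F=\hat R+\hat z+\eta$. By \eqref{eq:fedosov},
$\rho(a)=\sigma(a)$ and $\bbD\rho(a)=\dd\sigma(a)$, and these are central. So
Proposition \ref{prop:mehler} gives
\[
\chi|_{s=0}=\widehat A(R)\;\tilde\mu_{\cO}\circ\sigma .
\]

At $s=1$, \eqref{eq:fedosov} and \eqref{eq:theta} give
\[
\bbD\rho(a)=[\hat\psi,j(a)],\qquad F=\theta+F_1,\qquad
F_1=\hat z+\eta+[\hat\psi,\gamma].
\]
As $\theta$ is central, $\chi|_{s=1}=e^{-\theta}\,\Tr\circ\iota$, where
\begin{multline}\label{eq:Tr}
\Tr(a_0,\dots,a_n)=\int_{\Delta_n}\tau\bigl(j(a_0)\star e^{-t_0F_1}\star
[\hat\psi,j(a_1)]\star e^{-t_1F_1}\star\cdots\\
\cdots\star[\hat\psi,j(a_n)]\star e^{-t_nF_1}\bigr).
\end{multline}
This expression is $\bbC[[\hbar]]$-multilinear, so it defines a $K$-linear
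map on $C_\bullet(\bbA_K)$. That map is a character, because
$e^\theta\chi|_{s=1}$ is one.

By Lemma \ref{lemma:JLO} the two ends are homotopic. Multiplying by
$e^\theta$ we obtain
\begin{equation}\label{eq:homotopy}
\Tr\circ\iota=
(\tilde\mu_{\cO}\circ\sigma)\smile\widehat A(TM)\smile e^\theta
\end{equation}
in the derived category. It remains to recognize $\Tr$.

\begin{prop}\label{prop:density}
The character $\Tr$ represents $\tilde\mu^\hbar_{\bbA}$.
\end{prop}

\begin{proof}
Expand the exponentials in \eqref{eq:Tr} by Duhamel's formula. Each of the
$n$ factors $[\hat\psi,j(a_i)]$ contains one $\psi$. Form degree comes only
from the $1$-form $[\hat\psi,\gamma]$, which also contains one $\psi$. A
product of more than $2d$ of the $\psi_i$ vanishes, so
\[
\Tr_{p,n}=0\qquad\text{for }p+n>2d .
\]
Thus $\Tr$ vanishes on $C_{>2d}$. Since $\Tr b=\dd\Tr-\Tr B$, it also
vanishes on $bC_{2d+1}$, and so it factors through $\overline C$.

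The form $c=\Tr(\Phi)$ has degree zero, and $\dd c=\Tr((b+B)\Phi)=0$. So $c$
is a locally constant function with values in $K$. By \eqref{eq:mu}, $\Tr$
represents $c\,\tilde\mu^\hbar_{\bbA}$.

To find $c$, apply \eqref{eq:homotopy} to the cycle $1$ over a ball $U$ in a
Darboux chart. We get $c\,\tilde\mu^\hbar_{\bbA}(1)=1$ in
$H^0(U;K_M[u^{\pm1}])=K$. This holds for any Fedosov data on $U$, so $c$ does
not depend on them, and we may use the flat data \eqref{eq:flat}. For these,
$[\hat\psi,j(x_i)]=\psi_i$. Each of the $(2d)!$ terms of $\Phi$ then
contributes
\[
\frac{\hbar^{-d}}{(2d)!}\,\tau(\psi_1\cdots\psi_{2d}\,e^{-\hat z})
=\frac1{(2d)!}.
\]
Hence $c=1$.
\end{proof}

Proposition \ref{prop:density} and \eqref{eq:homotopy} prove Theorem
\ref{thm:main}.

\end{document}
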